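\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz,cite,fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}
\usetikzlibrary{arrows.meta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{poc}{\begin{proof}[Proof of Claim~\theclaim]}{\end{proof}}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\tauiso}{\tau_{\mathrm{iso}}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\title{Counting non-isomorphic spanning trees in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tauiso(G)$ count the spanning trees of a connected $n$-vertex graph $G$
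up to isomorphism. We determine $h=\log(n\tauiso(G))$ for every $G$, up to
logarithmic factors. If $\delta(G)\ge3$, we prove that
\[
  \Omega\bigl(\kappa/\log^8\kappa\bigr)\le h\le6\kappa,
\]
where $\kappa$ is the largest value taken by an explicit description length
on a single spanning tree of $G$. With no degree assumption, we give an
approximate structural characterization of the graphs with few spanning-tree
types, and a quasi-polynomial algorithm that finds $h$ within a factor
$O(\log^5n)$; exact counting is $\#\mathrm P$-hard. We also prove that $G$ has
treewidth $O(h)$ and that, if $\delta(G)\ge3$, its paths have order
$O(h^{3/2})$. These two bounds are best possible.
\end{abstract}

\maketitle

\section{Introduction}

Every connected graph comes with a formula for its number $\tau(G)$ of
spanning trees: by Kirchhoff's Matrix--Tree Theorem~\cite{kirchhoff}, this
number is a determinant. When the degrees are large, there is also a simple
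estimate. The work of Alon~\cite{alon} and Kostochka~\cite{kostochka} shows
that, for $n$-vertex graphs whose minimum degree tends to infinity, $\tau(G)$
agrees with the product of the degrees up to a factor $e^{o(n)}$.

Much less is known about $\tauiso(G)$, the number of isomorphism classes, or
\emph{types}, among these trees. Otter~\cite{otter} showed that
$\tauiso(K_n)=\alpha^{n+o(n)}$ with $\alpha\approx2.956$. A wheel has
$\exp(\Theta(n^{2/3}))$ types, and $K_{d,n-d}$ has $\Theta_d(n^{d-1})$. All
three graphs have at least exponentially many labelled spanning trees, so
$\tau(G)$ says little about which behaviour occurs.

The earliest work asked which graphs have very few types.
Zelinka~\cite{zelinka71} and Vestergaard~\cite{vestergaard} described the
graphs with exactly one, and Zelinka~\cite{zelinka78} showed that $k\ge2$
disjoint cycles force more than $k$.

The past year has brought strong bounds under degree conditions.
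Lee~\cite{lee} found exponentially many types in almost regular graphs of
large degree. For regular graphs of large degree, Beke, Bo\v{s}kovi\'c,
Kam\v{c}ev and Wang~\cite{bbkw} raised the base to $e-o(1)$, and
Beke~\cite{beke} reached $\alpha-o(1)$, which Wang~\cite{wang} had obtained
for pseudorandom graphs. For minimum degree $d$, Bitonti, Michel and
Scott~\cite{bitonti} proved $\tauiso(G)\ge n^{\Omega(d)}$. Yan and
Zhang~\cite{yz} then showed that $K_{d,n-d}$ is the unique minimizer for fixed
$d\ge3$ and large $n$. They also described the graphs whose count is within a
constant factor of this minimum.

These results concern the two ends of the scale. They leave open the general
question of how many types a given graph has, and which feature of the graph
is responsible. We answer this question over the whole range, up to
logarithmic factors in the exponent. Logarithms are to base two, and we put
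\[
  h=h(G):=\log\bigl(n\tauiso(G)\bigr).
\]
The factor $n$ pays for the choice of a root. When $\delta(G)\ge3$, we have
$\tauiso(G)=\Omega(n^2)$ by~\cite{yz}, so $h=\Theta(\log\tauiso(G))$.

Our answer measures how much of a single tree is left once its repetitions are
removed. Let $T$ be a rooted tree, and write $T_v$ for the subtree formed by
$v$ and its descendants. Sort the subtrees at the children of the root into
isomorphism classes, and let the $i$th class have $m_i$ members. In one
member, let $v_i$ be the highest vertex that does not have exactly one child,
and let $\ell_i\ge1$ be its depth in $T$. Define the \emph{description length}
of $T$ recursively by
\[
  \kappa(T):=\sum_i\bigl(\log(2m_i\ell_i)+\kappa(T_{v_i})\bigr),
\]
so that $\kappa(T)=0$ for a single vertex. Let $\kappa(G)$ be the maximum of
$\kappa(T)$ over the rooted spanning trees of $G$.

\begin{theorem}\label{thm:main}
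There is an absolute constant $c>0$ such that every connected graph $G$ with
$\delta(G)\ge3$ satisfies
\[
  \frac{c\,\kappa(G)}{\log^8\kappa(G)}\le h(G)\le6\kappa(G).
\]
\end{theorem}

Thus a graph has few types precisely when each of its spanning trees has a
short description. The content of the theorem is the lower bound: one spanning
tree with a long description forces many other types, whatever the host graph
may be. The error factor does not involve $n$, so the estimate is informative
for polynomial and exponential counts alike. For instance,
$\kappa(K_n)=\Theta(n)$, and $\kappa(K_{d,n-d})=\Theta(d\log n)$ when $n$ is
large in terms of $d$. In both cases $h$ has the same order as $\kappa$. In
general, at least one logarithm must be lost; see
Proposition~\ref{prop:example}.

The second theorem describes the host graph itself, and it needs no degree
condition. We use the branch profiles of Yan and Zhang~\cite{yz}. For a
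nonempty set $S$ of vertices, called \emph{hubs}, an \emph{$S$-forest} is a
spanning forest with exactly one hub in each component. Deleting the hubs
splits it into \emph{branches}. Each branch keeps its edge to its hub $s$, and
its \emph{label} is the pair $(s,R)$, where $R$ is its type when rooted at the
neighbour of $s$. A branch is \emph{loose} if it meets an edge of $G$ outside
the forest. The other branches are pendant trees of $G$ and occur in every
$S$-forest.

\begin{theorem}[Structure]\label{thm:structure}
Every connected $n$-vertex graph $G$ has a nonempty set $S$ of $O(h)$
vertices with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The graph $G-S$ has treewidth $O(\log n)$, and only $n^{O(\log n)}$
labels occur in $S$-forests.
\item There are a set $\cD$ of $O(h\log^2n)$ labels and a set $W$ of
$O(h\log^3n)$ vertices such that every loose branch of every $S$-forest meets
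$W$ or has its label in $\cD$.
\end{enumerate}
Conversely, if sets $S$, $\cD$ and $W$ of size at most $k$ have these
properties, then $h(G)=O(k\log^2n)$.
\end{theorem}

So the mechanism seen in $K_{d,n-d}$ is the only one. If a graph has few
types, then its spanning trees are assembled by hanging branches from a short
list on a few hubs, with few exceptions. The proof is constructive, and it
yields an approximate substitute for the Matrix--Tree Theorem.

\begin{theorem}\label{thm:algorithm}
Given a connected $n$-vertex graph $G$, a deterministic algorithm running in
time $n^{O(\log n)}$ finds a number $E$ with
$h(G)\le E=O(h(G)\log^5n)$. Computing $\tauiso(G)$ exactly is
$\#\mathrm P$-hard.
\end{theorem}

For two natural parameters our methods lose no logarithms. Write $\tw(G)$ for
the treewidth of $G$ and $L(G)$ for the order of a longest path.

\begin{theorem}\label{thm:sharp}
Every connected graph satisfies $h(G)=\Omega(\tw(G))$. If $\delta(G)\ge3$,
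then also $h(G)=\Omega(L(G)^{2/3})$. Complete graphs and wheels, respectively,
show that these bounds are best possible.
\end{theorem}

The previous exponent for paths was $1/4$~\cite[Proposition~3.6]{yz}. Finally,
the stability theorem of~\cite{yz} applies when the count is $O(n^{d-1})$,
where $d$ is the minimum degree. We obtain a counterpart for every polynomial
bound.

\begin{theorem}\label{thm:polynomial}
Fix $C\ge1$ and $0<\varepsilon<1$, and put $t=\lceil200C/\varepsilon\rceil$.
For all sufficiently large $n$, every connected $n$-vertex graph $G$ with
$\delta(G)\ge3$ and $\tauiso(G)\le n^C$ has a set of at most $t$ vertices whose
deletion leaves at most $n^\varepsilon$ vertices in components of order greater
than $4t$.
\end{theorem}

We have not optimized the powers of the logarithms. We do not know whether $h$
can be approximated within a constant factor, or whether the running time in
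Theorem~\ref{thm:algorithm} can be made polynomial.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:overview} outlines the argument, and
Section~\ref{sec:tools} contains the counting tools and the path bound. We
prove Theorems~\ref{thm:structure} and~\ref{thm:sharp} in
Section~\ref{sec:structure}, and Theorem~\ref{thm:algorithm} in
Section~\ref{sec:algorithm}. Section~\ref{sec:orbits} bounds the number of leaf
orbits of a spanning tree. Theorems~\ref{thm:main} and~\ref{thm:polynomial} are
deduced in Section~\ref{sec:mainproof}.

\medskip
\noindent\textbf{Terminology used in this paper.}
Throughout, $G$ is a finite simple connected graph of order $n\ge2$. Hence
$h\ge\log n$, and $G$ has at most $2^h$ rooted spanning-tree types.
Isomorphisms of rooted trees preserve the root, a \emph{leaf} is a vertex
without children, and an \emph{orbit} is an orbit of the automorphism group.
We write $\Lambda=\Lambda(G)$ for the largest number of leaf orbits in a rooted
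spanning tree of $G$.

The \emph{profile} of an $S$-forest is the vector that counts its branches of
each label, and $f(S)$ is the number of different profiles. If
$\delta(G)\ge2$, then all branches are loose. The \emph{labels of} a connected
set $U\ne V(G)$ are the labels that occur in $(V(G)\setminus U)$-forests. When
$U$ is a component of $G-S$, they are exactly the labels of the branches inside
$U$ of $S$-forests.

A \emph{skeleton} of a rooted spanning tree $T$ is a subtree $K$ containing the
root. Then $T-E(K)$ is a $V(K)$-forest, and we call its branches the
\emph{branches at $K$}. The skeleton \emph{spanned by} a set of vertices is the
union of their paths to the root. To \emph{cancel} a known tree from a multiset
of rooted trees is to remove one member of its type.

\section{Proof overview}\label{sec:overview}

The wheel shows what to expect. With its centre as the only hub, a spanning
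tree is a multiset of rooted paths. About $n^{2/3}$ different rooted paths fit
on the rim at once, and the number of types is exponential in this quantity.
Lemma~\ref{lem:switch} proves one half of this phenomenon in general: if a
single $S$-forest has loose branches with $k$ different labels, then
$f(S)\ge2^{\Omega(k)}$.

To turn profiles into types, we must find the hubs again in an unlabelled
tree. This costs $O(\log n)$ bits for each hub. If the hubs form a skeleton, we
only pay for its leaves, and the price is $\log\Lambda$ bits for each. Most of
our arguments choose hubs for which the gain from switching branches exceeds
this cost.

For Theorem~\ref{thm:structure} we make three greedy passes. The first deletes
large matchings that leave subtrees of a depth-first search (DFS) tree, and it
leaves a graph of logarithmic treewidth. The second cuts off connected sets
with too many labels. The third collects disjoint branches whose labels have
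not been seen before, in the spirit of Lempel--Ziv parsing~\cite{lz}. Each step
of each pass creates new types, so the passes stop early. The last two follow
the familiar packing and covering argument for graphs of small
treewidth~\cite{rs5}.

For Theorem~\ref{thm:main}, the main task is to prove
$\Lambda=O(h\log^6h)$. Take a tree with $\Lambda$ leaf orbits, keep one vertex
from each orbit, and let $K$ consist of the vertices with at least
$r\approx\log^4\Lambda$ leaves below them. If $K$ has few leaves, switching the
branches at $K$ is enough. The difficult case resembles a binary tree, in which
$K$ has almost as many leaves as there are branches. We then make just one
change below each leaf of $K$, chosen in $\Omega(r)$ ways. Almost all other
subtrees are untouched and can be cancelled. This lowers the cost of finding a
leaf of $K$ to $O(\log\log\Lambda)$ bits, which the choice of change repays.
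Recovering local choices from a marked part of the tree is also the method
of~\cite{beke,yz}. Here the tree is given to us, so the part to be marked has
to be found inside it.

Once $\Lambda$ is bounded, Lemma~\ref{lem:switch} controls the multiplicities
$m_i$ in the definition of $\kappa$, and the path bound controls the lengths
$\ell_i$. Figure~\ref{fig:proof} shows how the steps fit together.

\begin{figure}[!htbp]
\centering
\begin{tikzpicture}[
  box/.style={draw,line width=.4pt,align=center,text width=3.5cm,
    inner sep=4pt,font=\footnotesize},
  arrow/.style={-{Latex[length=1.6mm,width=1mm]},line width=.45pt}]
\node[box] (sw) at (0,0) {Switching branches\\Lemma~\ref{lem:switch}};
\node[box] (ma) at (4.8,0) {Matchings at a skeleton\\Lemma~\ref{lem:matching}};
\node[box] (st) at (9.6,0) {Three greedy passes\\Theorem~\ref{thm:structure}};
\node[box] (ob) at (0,-1.6) {Few leaf orbits\\Proposition~\ref{prop:orbits}};
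\node[box] (pa) at (4.8,-1.6) {Short paths\\Proposition~\ref{prop:path}};
\node[box] (al) at (9.6,-1.6) {The algorithm\\Theorem~\ref{thm:algorithm}};
\node[box] (mn) at (2.4,-3.2) {Short descriptions\\
  Theorems~\ref{thm:main} and~\ref{thm:polynomial}};
\draw[arrow] (sw) -- (ma);
\draw[arrow] (ma) -- (st);
\draw[arrow] (sw) -- (ob);
\draw[arrow] (ma) -- (pa);
\draw[arrow] (st) -- (al);
\draw[arrow] (ob) -- (mn);
\draw[arrow] (pa) -- (mn);
\end{tikzpicture}
\caption{Dependencies between the main steps.}
\label{fig:proof}
\end{figure}

\section{Counting tools}\label{sec:tools}

We first compare profiles with types. We then produce many types from branches
with different labels, from a matching, and from a long path. One result is
taken from~\cite{yz}.

\begin{lemma}[{\cite[Lemma~3.2]{yz}}]\label{lem:surplus}
A connected rooted graph with $v$ vertices and $e$ edges has at least $e-v+2$
rooted spanning-tree types.
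\end{lemma}

We also use the following counting principle. Let $\cF$ be a family of rooted
spanning trees of $G$. Suppose that a randomized procedure, given only the type
of a tree $T\in\cF$, outputs $T$ with probability at least $\pi(T)$. The values
$\pi(T)$ sum to at most one within each type, so
\begin{equation}\label{eq:guess}
  \sum_{T\in\cF}\pi(T)\le2^h.
\end{equation}

\subsection{Profiles and skeletons}

\begin{lemma}\label{lem:profiles}
Every nonempty $S\subseteq V(G)$ satisfies
\[
  n^{-2|S|}f(S)\le\tauiso(G)\le n^{|S|}f(S).
\]
If $K$ is a skeleton with $a$ leaves, then $\log f(V(K))\le h+a\log\Lambda$.
\end{lemma}

\begin{proof}
An $S$-forest extends to a spanning tree by adding $|S|-1$ edges. Its profile
is determined by the type of this tree together with the positions of the hubs
and of the added edges. This gives the first inequality. For the second, root a
spanning tree at a hub and delete the parent edges of the other hubs. The type
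of the tree is determined by the profile of the resulting $S$-forest and the
positions of these $|S|-1$ parents.

Now let $F$ be a $V(K)$-forest, so that $T=K\cup F$ is a rooted spanning tree.
Record the type of $T$ and, for each leaf $c$ of $K$, the orbit in $T$ of some
leaf of $T_c$. There are at most $2^h\Lambda^a$ records. The depths of the
vertices of $K$ are known, so the record determines the type of $T_v$ for every
$v\in V(K)$. Cancelling the subtrees at the children of $v$ in $K$ then leaves
the branches with hub $v$. Hence the record determines the profile of $F$.
\end{proof}

\subsection{Switching branches}

The next lemma is our basic source of types. Its hypothesis concerns one
forest only.

\begin{lemma}\label{lem:switch}
Suppose that an $S$-forest $F$ has $x_j$ loose branches with label $j$, for
each $j$. Then
\[
  \sum_j\log(1+x_j)\le27\log f(S).
\]
\end{lemma}

\begin{proof}
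For each loose branch $B$, fix an edge $uv$ of $G$ outside $F$ with $u\in B$.
Define the \emph{move} of $B$ as follows.
\begin{itemize}
\item If $v\in B$, replace $B$ by a spanning tree of $G[V(B)]$ with the same
root and a different type. One exists by Lemma~\ref{lem:surplus}.
\item If $v\in S$, replace the parent edge of $u$ by $uv$.
\item If $v$ lies in another branch, replace the edge from $B$ to its hub by
$uv$. We call the other branch the \emph{target} of $B$.
\end{itemize}
A single move decreases the coordinate of the profile at the label of $B$, and
it changes at most two other coordinates.

For a set $\cA$ of loose branches with $y_j$ members of label $j$, put
$\omega(\cA)=\sum_j\log(1+y_j)$. This function is subadditive. Joining each
branch to its target gives a loopless digraph of out-degree at most one, which
is $3$-colourable. It is therefore enough to prove $\omega(\cA)\le9\log f(S)$
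when no member of $\cA$ is the target of another. For each target, call one
largest member of $\cA$ with this target its \emph{leader}. Let $\cA_1$ consist
of the leaders and the members without a target, and let
$\cA_2=\cA\setminus\cA_1$.

\begin{claim}
We have $\omega(\cA_1)\le8\log f(S)$.
\end{claim}
\begin{poc}
The moves of $\cA_1$ involve disjoint sets of branches, so their effects on the
profile add. Let $y_j$ count the members of $\cA_1$ with label $j$. Put each
label in a random set $J$ independently with probability $1/4$. Let $Y_j$ count
the members with label $j$ whose move changes no coordinate in
$J\setminus\{j\}$. Then $\mathbb EY_j\ge y_j/2$, and $Y_j$ is independent of
the event $j\in J$.

For each $j\in J$, perform the first $t_j$ of these moves in a fixed order,
where $0\le t_j\le Y_j$. Coordinate $j$ is a strictly decreasing function of
$t_j$ alone. Thus $f(S)\ge\prod_{j\in J}(1+Y_j)$. By concavity,
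$\log(1+Y_j)\ge(Y_j/y_j)\log(1+y_j)$ whenever $y_j>0$. Taking expectations
proves the claim.
\end{poc}

The remaining moves may share targets, so their effects need not add. We
recover them in order of size instead.

\begin{claim}
We have $\omega(\cA_2)\le\log f(S)$.
\end{claim}
\begin{poc}
First perform the moves of all leaders. Each target has now become a
\emph{merged} branch that is larger than every member of $\cA_2$ with this
target. Next, for each label $j$, perform the moves of the first $t_j$ members
of $\cA_2$ with label $j$, in a fixed order. There are $2^{\omega(\cA_2)}$
choices of the vector $(t_j)$, and each gives an $S$-forest.

We recover $t_j$ from the profile by induction on $|R|$, where $j=(s,R)$.
Coordinate $j$ equals a fixed number, minus $t_j$, plus the number of merged
branches whose final label is $j$. A merged branch that initially has more than
$|R|$ vertices cannot have this label. Any other merged branch receives only
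branches with fewer than $|R|$ vertices, so its final label is known by
induction. Hence $t_j$ is determined.
\end{poc}

Adding the two bounds proves the lemma.
\end{proof}

Together with Lemma~\ref{lem:profiles}, this gives the form that we use most
often.

\begin{corollary}\label{cor:skeleton}
Let $K$ be a skeleton with $a$ leaves in a rooted spanning tree, and let $x_j$
count the loose branches at $K$ with label $j$. Then
\[
  \sum_j\log(1+x_j)\le27(h+a\log\Lambda).
\]
In particular, these branches have at most $27(h+a\log\Lambda)$ labels.
\end{corollary}

\subsection{Switches along a matching}

\begin{lemma}\label{lem:matching}
Let $K$ be a rooted subtree of $G$ with $a$ leaves, and let $M$ be a matching
in $G-E(K)$ whose edges all meet $K$. If $\delta(G)\ge2$, or if $M$ contains no
bridge of $G$, then
\[
  |M|\le50(h+a\log n).
\]
\end{lemma}

\begin{proof}
Let $M_i$ be the set of edges of $M$ with $i$ ends in $K$. Extend $K\cup M_1$
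to a spanning tree $T$. The edges of $M_1$ attach loose branches to different
vertices of $K$. Corollary~\ref{cor:skeleton} therefore gives
$|M_1|\le27(h+a\log n)$.

Order $V(K)$ so that parents precede their children. Call the earlier end of an
edge of $M_2$ its \emph{upper} end, and the other its \emph{lower} end. For
each edge, at most one other edge has the parent of its lower end as upper end.
By $3$-colouring as before, we find $M'\subseteq M_2$ with $|M'|\ge|M_2|/3$ in
which no upper end is the parent of a lower end. For $A\subseteq M'$, form
$T^A$ from $T$ by making the upper end of each edge of $A$ the parent of its
lower end. Parents still precede their children, so $T^A$ is a spanning tree.

We guess $A$ from the type of $T^A$, working down from the root. Suppose that
the type of $T^A_u$ is known for some $u\in V(K)$. The subtrees at children
outside $K$ do not depend on $A$, and we cancel them. It remains to assign the
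other subtrees to the \emph{candidates}: the children of $u$ in $K$ and, if $u$
is an upper end in $M'$, the corresponding lower end.

If $u$ has $k\ge2$ children in $K$, guess for each candidate either its subtree
or that it is absent. This succeeds with probability at least $n^{-(k+1)}$, and
the numbers $k+1$ sum to at most $3a$ over all such $u$. Suppose instead that
$u$ has at most one child in $K$. With at most one candidate, there is nothing
to guess. With two, $u$ is an upper end, so its child in $K$ is present. The
number of subtrees then shows whether the edge at $u$ belongs to $A$. If it
does, we toss a coin to decide which subtree is which.

The procedure finds $A$ with probability at least $2^{-|A|}n^{-3a}$. By
\eqref{eq:guess}, we have $(3/2)^{|M'|}\le2^hn^{3a}$. Hence
$|M_2|\le6h+16a\log n$, and the lemma follows.
\end{proof}

\subsection{Long paths}

By Lemma~\ref{lem:matching}, few vertices cover all the other edges that meet a
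path. The path therefore behaves like the rim of a wheel.

\begin{proposition}\label{prop:path}
If $\delta(G)\ge3$, then $L(G)=O(h^{3/2})$.
\end{proposition}

\begin{proof}
Let $P$ be a path of order $L$, rooted at an end. Take a maximal matching among
the edges of $G-E(P)$ that meet $P$, and let $S$ be its vertex set.
Lemma~\ref{lem:matching} gives $s:=|S|\le200h$. At a vertex of $P-S$, every
edge outside $P$ leads to $S$, and there is at least one such edge.

Put $t=\lceil\sqrt{h+2s+1}\,\rceil\ge2$. We show that $L<s+5t(t^2+s+1)$, which
suffices. Otherwise, since $P-S$ has at most $s+1$ components, it contains
$t^2$ disjoint subpaths of order $5t$. Inside them choose disjoint, pairwise
non-adjacent paths $P_{ij}$ of order $i+j+1$, for $t\le i<2t\le j<3t$. Let the
\emph{fork} $F_{ij}$ be a path of this order rooted at its $(i+1)$st vertex.

Delete all the paths $P_{ij}$. Every remaining component contains a vertex of
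$S$ or of $P-S$, and therefore meets $S$. Restoring at most $s-1$ of the paths
thus makes the graph connected again. Fix a rooted spanning tree $T$ of the
resulting graph. The subtrees $T_v$ that are forks are disjoint, so at most $s$
of them meet $S$. Call $(i,j)$ \emph{free} if $P_{ij}$ was not restored and none
of these at most $s$ forks has type $F_{ij}$. There are at least $t^2-2s>h$
free pairs.

Attach each path that was not restored to $S$ by one edge. Use an edge at its
second vertex, except that for a free pair $(i,j)$ we may use its $(i+1)$st
vertex instead. Each choice gives a spanning tree of $G$. If a path is attached
at or below a vertex $v$ of $T$, then a strict descendant of $v$ has two
children, so the subtree at $v$ is not a fork. The subtrees at the other
vertices of $T$ are unchanged. For a free pair, the number of vertices whose
subtree is $F_{ij}$ therefore reveals the choice made for $P_{ij}$. This gives
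more than $2^h$ rooted types, a contradiction.
\end{proof}

\section{Structure}\label{sec:structure}

Theorem~\ref{thm:structure} follows from three propositions, one for each
greedy pass. The first reduces the treewidth.

\begin{proposition}\label{prop:width}
There is a nonempty set $S_1$ of $O(h)$ vertices with $\tw(G-S_1)=O(\log n)$.
\end{proposition}

The second reduces the number of labels while keeping the number of hubs
linear in $h$.

\begin{proposition}\label{prop:labels}
Let $S_1\ne\emptyset$, $w\ge1$ and $\tw(G-S_1)\le w$. There is a set
$S\supseteq S_1$ with $|S|\le5|S_1|+2h$ such that every component of $G-S$ has
at most $n^{3w+1}$ labels.
\end{proposition}

The third produces the short list.

\begin{proposition}\label{prop:list}
Let $S\ne\emptyset$ and $\tw(G-S)\le w$. There are a set $\cD$ of at most
$27(w+1)\log f(S)$ labels and a set $W$ of at most $(w+1)|\cD|$ vertices such
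that every loose branch of every $S$-forest meets $W$ or has its label
in~$\cD$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Propositions~\ref{prop:width} and~\ref{prop:labels} give a set $S$ of $O(h)$
vertices satisfying~(i). Lemma~\ref{lem:profiles} gives
$\log f(S)=O(h\log n)$, so Proposition~\ref{prop:list} gives~(ii).

For the converse, let $b$ be the number of labels that occur in $S$-forests.
The branches that are not loose never change. A profile is thus determined by
its coordinates in $\cD$ and the labels of at most $|W|$ further branches. By
Lemma~\ref{lem:profiles},
\begin{equation}\label{eq:upper}
  h\le(1+|S|+|\cD|)\log n+|W|\log(b+1).
\end{equation}
Since $b=n^{O(\log n)}$, the right-hand side is $O(k\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Proposition~\ref{prop:width} gives $\tw(G)\le|S_1|+O(\log n)=O(h)$, and
Proposition~\ref{prop:path} is the bound for paths. For sharpness,
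$h(K_n)=O(n)$. A spanning tree of a wheel, rooted at the centre, is determined
by a multiset of rooted paths, and there are at most $k$ rooted paths of order
$k$. For $x=\exp(-n^{-1/3})$, the number of types is therefore at most
\[
  x^{-n}\prod_{k\ge1}(1-x^k)^{-k}=\exp\bigl(O(n^{2/3})\bigr).\qedhere
\]
\end{proof}

To prove the propositions, we need three standard facts about a graph $H$;
see~\cite{bodlaender,harveywood}.
\begin{enumerate}[label=(T\arabic*)]
\item Suppose that, for every $X\subseteq V(H)$, one can delete at most $k$
vertices so that each remaining component contains at most $|X|/2$ vertices of
$X$. Then $\tw(H)=O(k)$.
\item If $\tw(H)\le w$, then $V(H)$ has an ordering with the following
property. For every $v$, the component $C_v$ of $H[\{u:u\le v\}]$ containing
$v$ has at most $w$ neighbours in $H$ outside $C_v$.
\item If $\tw(H)\le w$, then every minor of $H$ is $(w+1)$-colourable.
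\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:width}}

Fix a DFS tree $T$, so that every edge of $G$ joins a vertex to one of its
ancestors. Put $w_0=\lceil100\log n\rceil$, and let $S_1$ initially consist of
the root. As long as $G-S_1$ contains a matching of $w_0$ non-tree edges that
leave one subtree $T_v$, add the vertices of such a matching to $S_1$.

Suppose that this happens $k\ge1$ times, and let $K$ be the skeleton spanned by
the chosen vertices $v$. The chosen edges form a matching, each of them meets
$K$, and none is a bridge. Lemma~\ref{lem:matching} gives
$kw_0\le50(h+k\log n)$. Hence $kw_0\le100h$ and $|S_1|\le200h+1$.

Given a nonempty $X\subseteq V(G-S_1)$, choose a deepest $v$ such that $T_v$
contains more than half of $X$. Delete $v$ and the vertices of a maximal
matching of non-tree edges of $G-S_1$ that leave $T_v$. This removes at most
$2w_0$ vertices. Every remaining component of $G-S_1$ lies outside $T_v$ or
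inside the subtree at one child of $v$, so it contains at most half of $X$. The
proposition follows from~(T1).\qed

\subsection{Proof of Proposition~\ref{prop:labels}}

Call a connected set \emph{rich} if it has more than $n^{3w+1}$ labels. Order
$G-S_1$ as in~(T2), start with $S=S_1$, and process the vertices in order. On
reaching a vertex $v\notin S$, let $U$ be the component containing $v$ of the
graph induced by $\{u:u\le v\}\setminus S$. The neighbours of $U$ outside
$U\cup S$ come after $v$. They are neighbours of $C_v$, so there are at most
$w$ of them. If $U$ is rich, add them and $v$ to $S$.

By induction, once $v$ has been processed, no component of the graph induced by
$\{u:u\le v\}\setminus S$ is rich. Thus no component of the final graph $G-S$
is rich.

Let $U_1,\ldots,U_k$ be the rich sets that were found, at the vertices
$v_1,\ldots,v_k$. All outside neighbours of $U_i$ belong to $S$ once $v_i$ has
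been processed. A later rich set is connected and avoids these neighbours, so
the sets $U_i$ are disjoint and pairwise non-adjacent. They are therefore
components of $G-S'$, where $S'=S\setminus\{v_1,\ldots,v_k\}$ and
$|S'|\le|S_1|+kw$.

Choose one label of each $U_i$. Some $S'$-forest has branches with all the
chosen labels. A forest has at most $n$ branches, so each profile serves at
most $n^k$ choices. By Lemma~\ref{lem:profiles},
\[
  n^{3wk}\le f(S')\le n^{2|S_1|+2wk}\,2^h.
\]
Hence $wk\le2|S_1|+h$, and $|S|\le|S_1|+2wk\le5|S_1|+2h$.\qed

\subsection{Proof of Proposition~\ref{prop:list}}

Here a branch means a branch of some $S$-forest. Observe that disjoint
subtrees of $G-S$, each given with an edge to $S$, are branches of one
$S$-forest if and only if every component left after deleting them from $G-S$
has a neighbour in $S$.

Order $G-S$ as in~(T2), start with $\cD=W=\emptyset$, and process the vertices
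in order. On reaching $v$, look for a loose branch inside
$\{u:u\le v\}\setminus W$ whose label is not in $\cD$. If there is one, select
it and add its label to $\cD$. In that case also add to $W$ the vertex $v$ and
the outside neighbours of $C_v$ in $G-S$.

By induction, every branch that qualifies at this step contains $v$, and none
qualifies after the step. Hence the final sets $\cD$ and $W$ have the required
covering property, and $|W|\le(w+1)|\cD|$. The branch selected at $v$ lies in
$C_v$. A branch selected later contains a later vertex and avoids the outside
neighbours of $C_v$, so it avoids $C_v$. The selected branches
$B_1,\ldots,B_k$ are therefore disjoint, where $k=|\cD|$.

They need not all lie in one forest, so we pass to a subfamily. Let $Z$ be a
component of $G-S-\bigcup_iV(B_i)$ with no neighbour in $S$. Since $G$ is
connected and each $B_i$ is a branch, $Z$ is adjacent to at least two of the
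$B_i$. For each such $Z$, join two of these branches by an auxiliary edge. The
auxiliary graph is a minor of $G-S$, so by~(T3) it has an independent set $I$
of size at least $k/(w+1)$.

Delete only the branches in $I$ from $G-S$. Each $Z$ as above is still adjacent
to some $B_i$, which has a neighbour in $S$. Thus every remaining component has
a neighbour in $S$, and one $S$-forest contains all the branches in $I$. They
are loose and have different labels. Lemma~\ref{lem:switch} gives
$k/(w+1)\le27\log f(S)$.\qed

\section{Computing the count}\label{sec:algorithm}

To run the last two passes, we must list labels until there are too many.

\begin{lemma}\label{lem:enumerate}
Let $U\ne V(G)$ be a connected set with $\tw(G[U])\le w$, where $w\ge1$. Let
$A\subseteq U$ and $N\ge1$. In time $(Nn^w)^{O(1)}$ one can decide whether the
branches inside $A$ of $(V(G)\setminus U)$-forests have more than $N$ labels
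and, if they do not, list one such branch for each label.
\end{lemma}

\begin{proof}
Contract $V(G)\setminus U$ to a vertex $*$, keeping parallel edges and deleting
loops. A \emph{solution} is a spanning tree $F$ of this multigraph together
with a set $B\subseteq A$, such that exactly one edge of $F$ leaves $B$ and
this edge ends at $*$. Solutions correspond to forests with a distinguished
branch inside~$A$.

In time $n^{O(w)}$, find a binary tree decomposition of polynomial size whose
bags contain $*$ and at most $w+1$ other vertices~\cite{acp}. Assign each edge
to a node whose bag contains its ends, duplicating nodes so that each receives
at most one edge. The \emph{part} of a solution at a node consists of the edges
of $F$ assigned at or below it, and the vertices of $B$ in those bags. Its
\emph{interface} records which bag vertices lie in $B$, which pairs of bag
vertices it connects, and whether it contains the edge leaving $B$. There are
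$n^{O(w)}$ interfaces, and exchanging parts with the same interface preserves
solutions. The \emph{shape} of a part is the isomorphism type of its forest on
$B$, together with the edge to the hub if it is present. In a shape, the hub
and the bag vertices keep their names.

Fix an interface and one way of completing it to a solution. The shape of a
part with this interface can be recovered from the label of the completed
branch and the positions of the bag vertices in it. Indeed, we split the branch
into pieces at the named vertices, and cancel the known pieces that come from
the completion. So if there are at most $N$ labels, then at each node at most
$Nn^{O(w)}$ pairs of an interface and a shape occur in solutions.

The usual dynamic program, run up and then down the decomposition, finds the
interfaces that occur in solutions. Using only these, compute the pairs from
the bottom up, keeping one part for each pair. The pair at a node is determined
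by the pairs at its children and the choices within its bag, and shapes can be
compared in polynomial time. If a list exceeds the bound above, there are more
than $N$ labels. Otherwise the list at the root gives all the labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
The first pass in Section~\ref{sec:structure} needs only bipartite matchings.
An ordering as in~(T2) is obtained from a tree decomposition. The tests in the
other two passes are instances of Lemma~\ref{lem:enumerate} with
$w=O(\log n)$ and $N=n^{3w+1}$. We thus find $S$, $\cD$, $W$ and $b$ in time
$n^{O(\log n)}$. The right-hand side of~\eqref{eq:upper} is then the required
number $E$.

For hardness, let $H$ be a loopless multigraph with $k$ vertices, and let
$\phi(H)$ count its spanning forests. Computing $\phi$ is
$\#\mathrm P$-hard~\cite{jvw}. Moreover, $\phi(H)$ is the number of out-degree
vectors of orientations of $H$~\cite{stanley,kw}. Subdivide each edge of $H$
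once, and join a new vertex $\rho$ to each vertex of $H$ by $M$ paths of length
two. Let $n_0$ be the order of this graph. Number its vertices, other than
those subdividing edges of $H$, and attach $in_0$ pendant leaves to the $i$th.
Call the result $G_M$. In any spanning tree of $G_M$, each numbered vertex is
recognized by its degree.

In such a tree, the edges of $H$ with both halves present form a forest $F$.
Let $c(F)$ be its number of components and $p(F)$ the product of their orders.
Each component is joined to $\rho$ by exactly one full path, and the middle
vertex of every other path from $\rho$ is attached to one of its two ends. Of
the edges outside $F$, the type remembers only how many hang at each vertex of
$H$. Summing over $F$ up to exchanges of parallel edges, we obtain
\[
  2^{-kM}\tauiso(G_M)=\sum_F\phi\bigl(H-E(F)\bigr)\,p(F)\,(M/2)^{c(F)}.
\]
This is a polynomial in $M$ of degree $k$ with leading coefficient
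$2^{-k}\phi(H)$. Its values at $M=1,\ldots,k+1$ therefore determine $\phi(H)$.
\end{proof}

\section{Leaf orbits}\label{sec:orbits}

This section contains the main step towards Theorem~\ref{thm:main}. Minimum
degree two is enough here.

\begin{proposition}\label{prop:orbits}
If $\delta(G)\ge2$, then $\Lambda=O(h\log^6h)$.
\end{proposition}

A \emph{transversal} of a rooted tree $T$ is a skeleton that contains, at each
of its vertices, exactly one child of each type. It has exactly one vertex in
every orbit.

We need the rooted form of an observation of Harary and Palmer~\cite{hp}:
deleting leaves from different orbits gives non-isomorphic trees. To see this,
suppose that $T-x\cong T-x'$, and let $R$ and $R'$ be the subtrees at the
children of the root that contain $x$ and $x'$. Cancelling common subtrees
shows that $\{R-x,R'\}$ and $\{R'-x',R\}$ are equal as multisets of types.
Since $R-x$ is smaller than $R$, we get $R\cong R'$ and $R-x\cong R'-x'$.
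Induction now puts $x$ and $x'$ in one orbit.

\begin{proof}[Proof of Proposition~\ref{prop:orbits}]
Let $T$ be a rooted spanning tree with $\Lambda$ leaf orbits, and let $Q$ be a
transversal, which has $\Lambda$ leaves. Write $d(v)$ for the number of
children of $v$ in $Q$. Put
\[
  g=\log\Lambda,\qquad r=\lceil Ag^4\rceil,
\]
where $A$ is a large absolute constant. We may assume that $\Lambda$ is large,
so that $2\le r\le\Lambda$. It suffices to prove $\Lambda=O(hg^6)$.

If a skeleton lies in $Q$, then the branches at it whose roots lie in $Q$ have
different labels. We first use this to show that few edges of $Q$ descend from
vertices of large degree.

\begin{claim}\label{clm:degree}
Let $H=\{v\in V(Q):d(v)>60g\}$. Then $\sum_{v\in H}d(v)\le54h$.
\end{claim}
\begin{poc}
We may assume $H\ne\emptyset$. The skeleton spanned by $H$ has at most $|H|$
leaves. It contains at most $|H|$ children of vertices of $H$, since sending
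each such child to a highest vertex of $H$ in its subtree is injective. By
Corollary~\ref{cor:skeleton},
\[
  \sum_{v\in H}d(v)\le|H|+27(h+|H|g)\le27h+\frac12\sum_{v\in H}d(v).
  \qedhere
\]
\end{poc}

Let $K$ be the skeleton formed by the vertices $v\in V(Q)$ for which $Q_v$ has
at least $r$ leaves, and let $K$ have $a$ leaves. Every leaf of $Q$ lies in a
branch at $K$ with its root in $Q$, and each such branch contains fewer than
$r$ of them. Corollary~\ref{cor:skeleton} gives
\[
  \Lambda\le27r(h+ag).
\]
It remains to prove that $a=O(hg)$, and for this we may assume $a\ge h$. A
vertex of $K$ with at least two children in $T$ either has two children in $K$
or is the hub of a branch at $K$. Hence the set $X$ of these vertices satisfies
\begin{equation}\label{eq:X}
  |X|\le a+27(h+ag)\le55ag.
\end{equation}

We now build many spanning trees that differ from $T$ in few places.

\begin{claim}\label{clm:family}
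There are a set $P$ of $p\ge a/6$ leaves of $K$ and a family $\cF$ of at least
$(r/8)^p$ spanning trees with the following properties. A tree $T'\in\cF$ is
obtained from $T$ by doing one of two things for each $c\in P$: replacing $T_c$
by another tree on the same vertices, or reattaching one leaf of $T_c$ to a
vertex outside $\bigcup_{c'\in P}V(T_{c'})$. Moreover, $T'$ is determined within
$\cF$ by the types of the subtrees $T'_c$ for $c\in P$.
\end{claim}
\begin{poc}
For each leaf $c$ of $K$, pick $r$ leaves of $Q_c$. They lie in different
orbits of $T_c$. As $\delta(G)\ge2$, we can pick a non-tree edge at each of
them. Suppose that for at least $r/2$ of these leaves the edge stays in $T_c$.
Then $G[V(T_c)]$ has at least $r/4$ non-tree edges, and
Lemma~\ref{lem:surplus} gives at least $r/4$ replacements for $T_c$ of
different types. In this case call $c$ \emph{internal}.

Choose each leaf of $K$ independently with probability $1/2$. Call a picked
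leaf \emph{usable} if its edge ends outside the subtrees at all chosen
vertices. Condition on choosing a vertex $c$ that is not internal. More than
$r/2$ of its picked leaves have an edge leaving $T_c$, and each of them is
usable with probability at least $1/2$. With probability at least $1/3$, at
least a quarter of them are usable. Thus, for some outcome, at least $a/6$
chosen vertices are internal or have at least $r/8$ usable leaves. Let $P$ be
the set of these vertices.

For each internal $c\in P$, use one of the replacements. For every other
$c\in P$, reattach one usable leaf along its edge. By the observation above,
different leaves give different types at $c$.
\end{poc}

Since only $p$ leaves are moved, the vertices of $P$ can be found again
cheaply.

\begin{claim}\label{clm:decode}
There is a randomized procedure which, given the type of $T'\in\cF$, outputs
$T'$ with probability at least $(C_0g^4)^{-p}(3\Lambda)^{-54h}$. The constant
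$C_0$ is absolute and does not depend on $A$.
\end{claim}
\begin{poc}
Let $K'\subseteq K$ be the skeleton spanned by $P$. For a nonleaf vertex $v$ of
$K'$, let $k(v)\le d(v)$ be its number of children in $K'$. Let $z(v)$ count
the moved leaves whose nearest ancestor in $K'$, taken in $T'$, is $v$. Then
$\sum_vz(v)\le p$. Call $v$ \emph{special} if $k(v)\ge2$ or $z(v)\ge1$. Since
$K'$ has $p$ leaves,
\begin{equation}\label{eq:special}
  \sum_{v\text{ special}}k(v)\le3p.
\end{equation}

First guess the set of vertices $v\in X$ with $z(v)\ge1$. It has at most $p$
elements, and $|X|\le330pg$ by~\eqref{eq:X}. There are thus at most
$(330eg)^p$ possibilities.

Now work down $K'$, and suppose that the type of $T'_v$ is known. We can tell
whether $v$ is special: if $v\notin X$, then $z(v)\ge1$ exactly when $v$ has
more than one child in $T'$. If $v$ is not special, the subtrees at its
children outside $K'$ are the same as in $T$. Cancelling them leaves the
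subtree at its only child in $K'$, with no guessing.

If $v$ is special, guess the type at each of its $k(v)$ children in $K'$,
uniformly among the different types at the children of $v$ in $T'$. At most
$k(v)+z(v)$ of these subtrees have changed, so there are at most $2d(v)+z(v)$
different types. This number is at most $3\Lambda$. By Claim~\ref{clm:degree},
the vertices of $H$ together contribute at most $(3\Lambda)^{54h}$
possibilities. For $v\notin H$, we have $k(v)\le d(v)\le60g$, and the number of
possibilities is at most
\[
  \bigl(120g+z(v)\bigr)^{k(v)}\le(120g)^{k(v)}e^{z(v)}.
\]
By~\eqref{eq:special}, these numbers have product at most $(120g)^{3p}e^p$. If
all guesses are correct, we learn the type of $T'_c$ for every $c\in P$, and
hence $T'$.
\end{poc}

Take $A=16C_0$. Claims~\ref{clm:family} and~\ref{clm:decode}, together
with~\eqref{eq:guess}, give $2^p\le2^h(3\Lambda)^{54h}$. Thus
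$a\le6p=O(hg)$, as required.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}

The upper bound is an encoding. The lower bound combines the estimates for leaf
orbits, multiplicities and paths.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Encode a rooted tree $T$ as follows. For each class $i$ in the definition of
$\kappa(T)$, write the bit $1$, then $m_i$ and $\ell_i$, and then the code of
$T_{v_i}$. Finish with the bit $0$. A positive integer $x$ has a prefix-free
code of length at most $2\log x+1$. By induction, the resulting prefix-free
code of $T$ has length at most $4\kappa(T)+1$. Hence
$\log\tauiso(G)\le4\kappa(G)+1$. Also,
\[
  |T|\le1+\sum_im_i\ell_i|T_{v_i}|\le\prod_i2m_i\ell_i|T_{v_i}|,
\]
so induction gives $\log|T|\le\kappa(T)$. Therefore
$h\le5\kappa(G)+1\le6\kappa(G)$.

For the lower bound, let $T$ be any rooted spanning tree and let $Q$ be a
transversal. For a nonroot vertex $u$ of $Q$, let $m(u)$ count the children of
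its parent whose subtree is isomorphic to $T_u$. These give $m(u)-1$ branches
at $Q$ with one label, and different vertices $u$ give different labels. Since
$Q$ has at most $\Lambda$ leaves, Corollary~\ref{cor:skeleton} and
Proposition~\ref{prop:orbits} give
\[
  \mu:=\sum_u\log m(u)\le27(h+\Lambda\log\Lambda)=O(h\log^7h).
\]

Unfolding the definition shows that $\kappa(T)$ equals $\mu$ plus one term
$\log(2\ell)$, with $\ell\le L(G)$, for each nonroot vertex of $Q$ that does
not have exactly one child in $T$. Such a vertex is a leaf, or has at least two
children in $Q$, or has a child $u$ with $m(u)\ge2$. There are thus at most
$2\Lambda+\mu$ of them. By Proposition~\ref{prop:path},
\[
  \kappa(T)\le\mu+(2\Lambda+\mu)\log(2L(G))=O(h\log^8h).
\]
Taking the maximum over $T$ and rearranging completes the proof.
\end{proof}

The exponent $8$ cannot be replaced by any number below $1$.

\begin{proposition}\label{prop:example}
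There are arbitrarily large connected graphs $G$ with $\delta(G)\ge3$ and
$h(G)=O(\kappa(G)/\log\kappa(G))$.
\end{proposition}

\begin{proof}
Take a path $v_1\cdots v_k$, and extend each $v_i$ to a copy of $K_4$ using
three new vertices. There are four rooted trees of order four, and the path is
recognized from subtree orders. Rooted at $v_1$, this graph therefore has
exactly $m=4^k$ spanning-tree types, each with at least $k$ leaf orbits. Form
$G$ by joining a new root to $v_1$ in each of $m$ copies. Then
$\tauiso(G)\le\binom{2m-1}{m}$, so $h=O(m)$. A spanning tree that uses every
type once has at least $km$ leaf orbits, so $\kappa(G)\ge km$.
\end{proof}

We finish with the polynomial range, for which we need to know that large sets
have many labels.

\begin{lemma}\label{lem:manylabels}
If $\delta(G)\ge3$, then every connected set $U\ne V(G)$ has at least $|U|/4$
labels.
\end{lemma}

\begin{proof}
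If $G[U]$ has at least $5|U|/4$ edges, root it at a vertex with an outside
neighbour and apply Lemma~\ref{lem:surplus}. Otherwise more than $|U|/2$ edges
leave $U$. Let $p$ vertices of $U$ have an outside neighbour, and let $x$ be one
with the most, say $D$. Then $pD>|U|/2$. Root a spanning tree of $G[U]$ at $x$.
Take the other $p-1$ vertices in order of decreasing depth, and replace the
parent of each by an outside neighbour. The branch rooted at $x$ passes through
$p$ different orders, and each can be combined with $D$ hubs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
We have $h\le2C\log n$. Put $k=\Lambda L(G)+1$. By
Propositions~\ref{prop:path} and~\ref{prop:orbits}, $k=(\log n)^{O(1)}$. The
orbit of a vertex is determined by its depth and the orbit of a leaf below it,
so every rooted spanning tree has fewer than $k$ orbits.

Let $T$ be a DFS tree, and let $K$ be the skeleton formed by the vertices $v$
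with $|T_v|\ge4k$. Suppose that $K$ has $k$ leaves $v_1,\ldots,v_k$. By
Lemma~\ref{lem:manylabels}, each $V(T_{v_i})$ has at least $k$ labels. Their
hubs are ancestors of $v_i$, so different hubs have different depths. We can
thus greedily choose one label $(s_i,R_i)$ for each $i$ so that the pairs
$(\operatorname{depth}(s_i),R_i)$ are different. A spanning tree realizing
these labels, and equal to $T$ elsewhere, has at least $k$ orbits. This
contradiction shows that $K$ has fewer than $k$ leaves. Moreover, the
components of $G-V(K)$ are subtrees of $T$ of order less than $4k$.

Call a label \emph{popular} if it is a label of at least $n^{\varepsilon/3}$ of
these components. Suppose that there are $t$ popular labels. Assign
$\lfloor n^{\varepsilon/3}/t\rfloor$ components to each, using no component
twice, and extend $K$ to a spanning tree that realizes the assigned labels.
Apply Corollary~\ref{cor:skeleton} to the skeleton spanned by the hubs of the
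$t$ labels. It gives
\[
  t\log(n^{\varepsilon/3}/t)\le27(h+t\log\Lambda)\le(54C+o(1))\log n,
\]
which is false for large $n$, since $t\varepsilon/3>66C$. So there are fewer
than $t$ popular labels. Let $S_0$ be the set of their hubs.

For each component that has an unpopular label, choose one, and extend $K$ to a
spanning tree that realizes all these choices. By
Corollary~\ref{cor:skeleton}, at most $27(h+k\log\Lambda)$ different labels
were chosen, each fewer than $n^{\varepsilon/3}$ times. These components thus
contain $n^{\varepsilon/3}(\log n)^{O(1)}$ vertices. Since $|K|\le kL(G)$,
together with $K$ they contain at most $n^\varepsilon$ vertices.

Every other component has only popular labels, so its order is at most $4t$ by
Lemma~\ref{lem:manylabels}. Each of its outside neighbours is the hub of one of
its labels, and hence lies in $S_0$. It is therefore a component of $G-S_0$,
and $S_0$ is the required set.
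\end{proof}

\end{document}
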